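\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\title{The Zero-Temperature Ferromagnetic Threshold of the Random Ising Model in High Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
The nearest-neighbor Ising model on the $d$-dimensional hypercubic lattice, with Gaussian couplings of mean $J_0$ and width $J$, is analyzed at zero temperature for large $d$. Ferromagnetic order is proved to set in at $J_0/J=(1+o(1))/\sqrt{2d}$, in the following sense. Above this value, ground-state correlations stay bounded away from zero out to distances growing as a power of $d$, uniformly in the system size. On systems whose side is at most a power of $d$, successive twists of the boundary conditions cost on average a domain-wall energy far larger than its fluctuations. Below this value, correlations decay exponentially. The result is asymptotic in $d$, and order at infinite distance for fixed $d$ is not proved.
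\end{abstract}

When the exchange couplings of a magnet are random in sign but positive on average, ferromagnetic order has to compete with spin-glass order. The simplest model has Ising spins and independent Gaussian couplings of mean $J_0$ and width $J$. In the infinite-range version \cite{sk} with $z$ neighbors per spin, Toulouse \cite{to} argued that the low-temperature ferromagnet ends at $J_0/J=1/\sqrt z$. Rigorous work on this version and on the shape of the phase boundary can be found in \cite{wkc,dk,pei}. For nearest-neighbor couplings the critical ratio $r_c$ has been estimated by real-space rescaling \cite{sy} and by numerical study of ground states \cite{si,ha}. Using the domain-wall renormalization group, Simkin \cite{si} found two families of flows and no extra phase, with $r_c\cong1.05$ for $d=2$ and $r_c\cong0.7$ for $d=3$. Much less has been proved. Gauge symmetry \cite{ni} and percolation bounds \cite{ab,pw} exclude ferromagnetism at small $J_0/J$, and contour arguments establish it at large $J_0/J$ \cite{hm}, with a wide gap in between. For $J_0=0$ the lattice model was recently shown to approach the infinite-range one as $d\to\infty$ \cite{mmp,almp}. I know of no corresponding result for the ferromagnetic transition. Here it is shown that the percolation bound gives the exact threshold as $d\to\infty$.

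The spins $S_x=\pm1$ occupy the torus $(\mathbb Z/L\mathbb Z)^d$, where $L\ge4$ is even throughout. There are $N=L^d$ sites, each with $z=2d$ neighbors. In units where $J=1$,
\begin{equation}
H=-\sum_{\langle xy\rangle}J_{xy}S_xS_y,\qquad J_{xy}=r\,t_{xy}+g_{xy},\qquad r=\frac{\rho}{\sqrt z},
\end{equation}
with independent standard Gaussians $g_{xy}$. The sign $t_{xy}$ is $-1$ on the $L^{d-1}$ bonds crossing a fixed plane in each of the first $k$ directions, and $+1$ elsewhere. In law, this is the model with $J_0/J=r$ and boundary conditions antiperiodic in $k$ directions and periodic in the rest.

From now on $S$ is the ground state, with its overall sign chosen by a fair coin, and $\E$ is the disorder average. Put $e_k(\rho)=\E\max(-H)/(N\sqrt z)$. The domain-wall energy is the increase of the ground-state energy when direction $k+1$ is also made antiperiodic. Its mean and width satisfy
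\begin{equation}\label{dw}
J_0(L;k)=N\sqrt z\,(e_k-e_{k+1}),\qquad J(L;k)\le2\sqrt d\,L^{d/2},
\end{equation}
the latter by the Gaussian Poincar\'e inequality. Let $x_K$ be the site whose first $K$ coordinates are $1$ and whose other coordinates are $0$. Its graph distance from the origin is $K$.

\medskip\noindent{\bf Theorem.} {\em
(a) Let $0\le\rho<1$ and $\rho_1=(1+\rho)/2$. There is $C$ such that for all large $d$, all $L$ and $k$, and all $x\ne y$,
\[
|\E S_xS_y|\le\frac{C\rho_1^{|x-y|}}{\sqrt d},\qquad |J_0(L;k)|\le\frac{C}{\sqrt d}\,rL^{d-1}.
\]

(b) Let $\rho>1$. There are $q,b>0$ such that for all large $d$ and all $L$, with periodic boundary conditions,
\[
\E S_0S_{x_K}\ge q\qquad(1\le K\le d^{\,b}).
\]

(c) Let $\rho>1$, $0<\alpha\le1$ and $n=\lceil\alpha d\rceil$. There are $q,b>0$ such that for all large $d$ and all $L\le d^{\,b}$,
\[
\frac1n\sum_{k=0}^{n-1}J_0(L;k)\ge q\,L^{-1/(16b)}\,rL^{d-1}.
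\]}

Part (a) follows from known results, and parts (b) and (c) are new. The prefactor in (c) is constant at fixed $L$ and is never below $qd^{-1/16}$, so (c) is incompatible with the behavior in (a). By Eq.~\ref{dw}, the average in (c) exceeds every $J(L;k)$ by a factor exponentially large in $d$.

The proof has two stages. Lemmas 1 and 2 show that the bias lowers the ground-state energy when $\rho>1$. That alone would allow magnetized domains of random sign, possibly separated by unmagnetized regions. Lemmas 3 and 4 show that walls between such domains are rare.

Write $(u,v)=N^{-1}\sum_xu_xv_x$ and $\|u\|^2=(u,u)$. Let $P_k$ be the matrix with entries $t_{xy}/z$ on the bonds, and let $P=P_0$. Then
\[
-\frac{H(u)}{N\sqrt z}=\frac1{N\sqrt z}\sum_{\langle xy\rangle}g_{xy}u_xu_y+\frac\rho2(u,P_ku).
\]
Constants $C$ depend only on $\rho$ unless stated otherwise.

Two results about $\rho=0$ are needed. Let $P_*$ be the Parisi constant, the limit of the maximum per spin of $N^{-1/2}\sum_{i<j}g_{ij}S_iS_j$. Theorem 1.1 of \cite{mmp} states that at inverse temperature $\beta$ the normalized free energies of the torus and of the infinite-range model differ by at most $(\frac32+6\beta^2)\sqrt{\log d/d}$. Since the entropy per spin is at most $\log2$, this gives
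\begin{equation}\label{sk}
\sup_L|e_0(0)-P_*|\to0\qquad(d\to\infty).
\end{equation}

For the second result, let $\gamma$ minimize the zero-temperature Parisi functional \cite{ac}. Let $\Phi$ solve $\partial_t\Phi+\frac12(\Phi''+\gamma\Phi'^2)=0$ with $\Phi(1,x)=|x|$. Let $dX=\gamma\Phi'dt+d\tilde B$ with $X_0=0$, where $\tilde B$ is a Brownian motion. H.-B. Chen \cite{hbc}, following Lopatto \cite{lo}, proved that $d\gamma$ has support $[0,1)$. Under this condition it is known \cite{ams1,ams2} that $M_t=\Phi'(t,X_t)$ and $a_t=\Phi''(t,X_t)\ge0$ satisfy
\begin{equation}\label{mart}
M_t=\int_0^ta_s\,d\tilde B_s,\quad|M_t|\le1,\quad\E a_t^2=1\ \ (t<1),\quad\int_0^1\E a_t\,dt=P_*.
\end{equation}
The process $a$ is continuous on $[0,1)$, and $a_0=1$.

Call a martingale $(F_s)_{0\le s\le1}$ {\em admissible} if $|F_s|\le1$, $\E F_s^2\ge s$, and its filtration is generated by a Brownian motion $B$ and an independent random seed known at time $0$. Its mean will become a magnetization, and $\E F_1B_1$ a spin-glass energy.

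\medskip\noindent{\bf Lemma 1.} {\em For every $\varepsilon>0$ there are $m>0$ and an admissible $F$ with $\E F_0\ge(1-\varepsilon)m$ and $\E F_1B_1\ge P_*-(1+\varepsilon)m^2/2$.}

\smallskip\noindent{\em Proof.} The idea is to skip the time that $M$ needs to reach $\pm m$, and to make up for it by running slightly more slowly afterwards. Take $\varepsilon\le1/2$. Let $\zeta$ be the first time at which $|a-1|=\varepsilon$, and choose $t_0\in(0,1/2)$ with $\Prob(\zeta<t_0)\le\varepsilon^2$. Let $\tau$ be the minimum of $\zeta$, $t_0/2$ and the first time at which $|M|=m$. The It\^o isometry and the Burkholder--Davis--Gundy inequality give
\[
(1-\varepsilon)^2\E\tau\le m^2,\qquad\E\tau^2\le Cm^4 .
\]
Also $\Prob(|M_\tau|=m)\to1$ as $m\to0$.

Put $\lambda=1-\tau/t_0$. Define $T(s)=\tau+\lambda s$ for $s\le t_0$ and $T(s)=s$ afterwards, so that $T(s)\ge s$. Let $\varsigma=\pm1$ be the sign of $M_\tau$, and set $F_s=\varsigma M_{T(s)}$. Set $B_s=\varsigma\lambda^{-1/2}(\tilde B_{T(s)}-\tilde B_\tau)$ for $s\le t_0$, and $dB=\varsigma\,d\tilde B$ afterwards.

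By the strong Markov property, $B$ is a Brownian motion independent of the path of $\tilde B$ up to time $\tau$, which serves as the seed. Since $\E F_s^2\ge\E M_s^2=s$, the martingale $F$ is admissible. For small $m$ we have $\E F_0=\E|M_\tau|\ge(1-\varepsilon)m$. Using Eq.~\ref{mart} and $\lambda^{-1/2}-1\ge\tau/(2t_0)$,
\begin{align*}
P_*-\E F_1B_1&=\E\int_0^\tau a_t\,dt-\E\Big[(\lambda^{-1/2}-1)\int_\tau^{t_0}a_t\,dt\Big]\\
&\le(1+\varepsilon)\E\tau-\frac{1-\varepsilon}2\,\E\big[\tau(1-\tau/t_0);\ \zeta\ge t_0\big]\\
&\le\frac{1+3\varepsilon}2\,\E\tau+C\varepsilon m^2+Cm^4/t_0 .
\end{align*}
For small $m$ this is at most $(\frac12+C\varepsilon)m^2$. Renaming $\varepsilon$ completes the proof. $\Box$

\medskip
The next lemma realizes $F$ on the lattice by incremental message passing, an idea due to Montanari \cite{mo}. It was adapted to locally tree-like graphs in \cite{ams2}, and message passing was used on the torus in earlier work described in \cite{mmp}. Short loops are handled by counting in the manner of \cite{blm}. Convergence of the energy in a uniform field, also described in \cite{mmp}, does not directly suffice here. The matrix $P$ has negative eigenvalues, so the bond correlation must be controlled as well as the magnetization.

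\medskip\noindent{\bf Lemma 2.} {\em For every admissible $F$,}
\[
\liminf_{d\to\infty}\inf_Le_0(\rho)\ge\E F_1B_1+\frac\rho2(\E F_0)^2 .
\]

\noindent{\em Proof.} Fix a small $\eta>0$. Put $F'_s=F_{s+\eta}$ and $B'_s=B_{s+\eta}-B_\eta$. Define $s_0=0$ and $s_{j+1}=\E(F'_{s_j})^2\ge s_j+\eta$, and let $n$ be the last index with $s_n\le1-\eta$. Set
\[
f_0=F'_0,\qquad f_j=F'_{s_j}-F'_{s_{j-1}},\qquad Z_j=B'_{s_j}-B'_{s_{j-1}}\qquad(1\le j\le n).
\]
The $f_j$ are orthogonal, with $\E f_j^2=\delta_j:=s_{j+1}-s_j$. The $Z_j$ are independent centered Gaussians of variances $\delta_{j-1}$.

Encode the seed, the path of $B$ on $[0,\eta]$, and the Brownian bridges between the times $s_j$ in one standard Gaussian $\xi$, independent of the $Z_j$. Then $f_j$ is a function of $\xi,Z_1,\dots,Z_j$. The sum $f=\sum_jf_j$ satisfies $|f|\le1$ and $\E f=\E F_0$. Since $\E f^2>1-\eta$, it also satisfies $\E(F_1-f)^2\le\eta$, whence
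\[
\E\Big[f\sum_jZ_j\Big]\ge\E F_1B_1-2\sqrt\eta .
\]
Approximate each $f_j$ by a polynomial in the same variables, and apply Gram--Schmidt in increasing order of $j$. For any $\eta'>0$ this gives orthogonal polynomials $p_j(\xi,Z_1,\dots,Z_j)$ with $\E p_j^2=\delta_j$, whose sum $p$ obeys $\E(p-f)^2\le\eta'^2$.

Attach independent standard Gaussians $\xi_x$ to the sites, and define on directed bonds
\[
p_j^{y\to x}=p_j(\xi_y,Z_1^{y\to x},\dots,Z_j^{y\to x}),\qquad
Z_{j+1}^{x\to y}=\frac1{\sqrt z}\sum_{v\sim x,\ v\ne y}g_{xv}\,p_j^{v\to x}.
\]
Define $Z_j^x$ by the same sum over all neighbors, and let $U_x=p(\xi_x,Z^x)$. I claim that, uniformly in $L$, the moments of $(\xi_x,Z^x)$ converge to those of $(\xi,Z)$, and that
\begin{equation}\label{se}
\frac1z\sum_{y\sim x}\E U_xU_y\to(\E p)^2,\qquad
\frac1{\sqrt z}\sum_{y\sim x}\E g_{xy}U_xU_y\to2\,\E\Big[p\sum_jZ_j\Big].
\end{equation}

Consider first the $z$-regular tree. There the incoming messages are independent, so the convergence of moments follows by induction on $j$ from the central limit theorem and $\E p_ip_j=\delta_j\mathbf 1_{i=j}$. With $U^{x\to y}=p(\xi_x,Z^{x\to y})$, Taylor expansion gives
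\[
U_x=U^{x\to y}+\frac{g_{xy}}{\sqrt z}\sum_j(\partial_{Z_j}p)^{x\to y}\,p_{j-1}^{y\to x}+O(1/z)
\]
in every finite moment norm. The messages $x\to y$, the messages $y\to x$ and $g_{xy}$ are independent. This proves the first limit. It also identifies the second as $2\sum_j\delta_{j-1}\E\partial_{Z_j}p$, which has the stated form by Gaussian integration by parts.

On any $z$-regular graph, each expectation in the claim expands into a bounded number of sums. Each sum runs over maps of a fixed rooted tree with $E$ edges into the graph, with weight $z^{-E/2}$ and a factor $g$ for each edge. In the first limit of Eq.~\ref{se}, the bond $xy$ carries weight $1/z$ and no $g$, and is counted as two edges. Group the maps according to which vertices they identify. The expectation and the non-backtracking conditions depend only on this pattern.

A pattern contributes only if each bond of its image is covered at least twice, so its image has at most $E/2$ bonds. An image with $v$ vertices has at most $z^{v-1}$ rooted embeddings. If it contains a loop then $v-1\le E/2-1$, and it contributes $O(1/z)$. If it is a tree, it has $z^{v-1}(1+O(1/z))$ embeddings in every $z$-regular graph. The limits on the torus therefore equal those on the tree, which proves the claim.

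Finally, truncate $U_x$ to $[-1,1]$, calling the result $V_x$. Draw conditionally independent spins with means $V_x$. If $g$ denotes the symmetric matrix $(g_{xy})$, this gives
\[
e_0(\rho)\ge\E\Big[\frac{(V,gV)}{2\sqrt z}+\frac\rho2(V,PV)\Big].
\]
Replacing $V$ by $U$ changes the bracket by at most
\[
\frac12\Big(\frac{\|g\|_{\rm op}}{\sqrt z}+\rho\Big)\|U-V\|\,(\|U\|+\|V\|).
\]
The algorithm has range $n$, so the expected bracket, for $U$ or for $V$, is the same for all $L\ge2n+4$. We may therefore assume $L\le2n+4$. The bound $\E\|g\|_{\rm op}\le C(\sqrt z+\sqrt{\log N})$ of \cite{bvh} and Gaussian concentration then give $\|g\|_{\rm op}/\sqrt z\le C_n+o(1)$ in every finite moment norm.

By the convergence of moments, $\E\|U\|^4$ stays bounded, $\E\|U\|^2\to\E p^2\le1$, and $\limsup\E\|U-V\|^2\le\eta'^2$. The replacement thus costs $O_n(\eta')+o(1)$. Use Eq.~\ref{se}, and let $d\to\infty$, then $\eta'\to0$, then $\eta\to0$. $\Box$

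\medskip
Now fix $\rho>1$. Choose $\varepsilon$ with $\rho(1-\varepsilon)^2>1+\varepsilon$. Lemmas 1 and 2 and Eq.~\ref{sk} provide $\kappa>0$ such that, for all large $d$ and all $L$,
\begin{equation}\label{gap}
e_0(\rho)\ge e_0(0)+\kappa .
\end{equation}

To turn this gain into order we need a local magnetization that carries little information. It is obtained by pinning \cite{pin}. Fix $k$ and a set of sites $R$, and let $\omega$ be the restriction of $S$ to $R$. Let $\mu=\E[S\mid\omega]$, and let $\Sigma$ be the conditional covariance matrix of $S$.

Since spins take two values, adding a site $y$ to $R$ lowers $\E\,{\rm tr}\,\Sigma$ by $\E\sum_x\Sigma_{xy}^2/\Sigma_{yy}\ge\E\sum_x\Sigma_{xy}^2$, where $0/0=0$. As long as $\E\sum_{x,y}\Sigma_{xy}^2>N\sqrt z$, some site lowers it by more than $\sqrt z$. The trace starts at $N$, so we can choose $R$ with
\[
|R|\le N/\sqrt z,\qquad\E\sum_{x,y}\Sigma_{xy}^2\le N\sqrt z .
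\]

This choice has two consequences. First, by Cauchy--Schwarz, every $\omega$-dependent matrix $Q$ with $\sum_{x,y}Q_{xy}^2\le N/z$ satisfies
\begin{equation}\label{pin}
\big|\E(S,QS)-\E(\mu,Q\mu)\big|=N^{-1}|\E\,{\rm tr}\,Q\Sigma|\le z^{-1/4}.
\end{equation}
This covers the positive powers of $P_k$, also with signs changed or entries deleted.

Second, $\omega$ takes at most $2^{|R|}$ values. Suppose that for each fixed value, $Y_\omega$ is a $(2N)^{-1/2}$-Lipschitz function of $g$ with mean $\bar Y_\omega$. Gaussian concentration and a union bound give, for the actual random $\omega$,
\begin{equation}\label{union}
\E Y_\omega\le\E\bar Y_\omega+z^{-1/4}.
\end{equation}

Write $\mu_x=\sigma_x\nu_x$ with $\sigma_x=\pm1$ and $\nu_x\ge0$. Call $xy$ a {\em wall bond} if $t_{xy}\sigma_x\sigma_y=-1$, and let $W$ be $P$ restricted to the wall bonds. Regarding $\sigma$ as a diagonal matrix, we have $\sigma P_k\sigma=P-2W$. With $\varphi$ the standard Gaussian density, put
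\[
c=\rho\varphi(\rho)<1,\qquad\psi=(cP\nu-\nu)_+,\qquad\Gamma=(e_0(\rho)-e_k(\rho))_++z^{-1/8}.
\]
Note that $\Gamma\le C$, because $0\le e_k(\rho)\le\sqrt{\log2}+\rho/2$.

We shall flip spins and couplings together by $\sigma$, as Ding and Zhuang do for random fields \cite{dz}. For a set of sites $A$, let $P^A$ be $P$ with all bonds touching $A$ deleted, and define
\[
G_A(u)=\frac1{N\sqrt z}\sum_{\langle xy\rangle}g_{xy}\sigma_x\sigma_yu_xu_y+\frac\rho2(u,P^Au).
\]
For fixed $\sigma$, the numbers $g_{xy}\sigma_x\sigma_y$ are again independent standard Gaussians, and $G_A(u)$ is $(2N)^{-1/2}$-Lipschitz in $g$. If $A$ depends only on $\omega$, two applications of Eq.~\ref{pin} give
\begin{equation}\label{trial}
\E G_A(\sigma S)\ge e_k(\rho)+\rho\,\E(\nu,W\nu)-\rho\,\E(\mathbf 1_A\nu,P\nu)-\rho z^{-1/4}.
\end{equation}

The next lemma says that walls between strongly magnetized sites are rare, and that magnetization spreads to neighboring sites.

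\medskip\noindent{\bf Lemma 3.} $\ \E(\nu,W\nu)+\E\|\psi\|^2\le C\Gamma$.

\smallskip\noindent{\em Proof.} Let $h=P\nu$, and let $A$ be the set of sites of one sublattice at which $\psi>0$. For fixed $\omega$ define
\[
Y_\omega(\theta)=\max_u\Big\{G_A(u)-\rho(\mathbf 1_A,|Pu-h|)+\theta\rho(\mathbf 1_Ah,u)\Big\}.
\]
No two sites of $A$ are adjacent, so $\frac12(u,Pu)=\frac12(u,P^Au)+(\mathbf 1_Au,Pu)$. It follows that $\bar Y_\omega(1)\le e_0(\rho)$.

Multiply by $N\sqrt z$. Passing from $\theta=0$ to $\theta=1$ then switches on fields $b_x=\rho\sqrt z\,h_x\in[0,\rho\sqrt z]$ at the sites of $A$. Switch them on one at a time. At the site $x$, condition on the couplings not touching $x$. Let $Y_\pm$ be the maxima with $u_x=\pm1$ before $b_x$ is added.

The spin $u_x$ enters only through the $z$ Gaussians at $x$, so reversing these Gaussians exchanges $Y_+$ and $Y_-$. Hence $\Delta=(Y_+-Y_-)/2$ is an odd, $\sqrt z$-Lipschitz function of them. Gaussian isoperimetry gives $\Prob(|\Delta|\le t)\ge2\varphi(\rho)t/\sqrt z$ for $0\le t\le\rho\sqrt z$. The mean gain from $b_x$ is therefore
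\[
\E|\Delta+b_x|-\E|\Delta|=\E(b_x-|\Delta|)_+\ge\varphi(\rho)\,b_x^2/\sqrt z .
\]
Summing over $x$ gives $\bar Y_\omega(0)\le e_0(\rho)-\rho c\|\mathbf 1_Ah\|^2$.

For a lower bound on $Y_\omega(0)$, insert $u=\sigma S$. By Eq.~\ref{pin} with $Q=\sigma P^2\sigma$, we have $\E\|P\sigma S-h\|^2\le z^{-1/4}$. Equations \ref{union} and \ref{trial} now yield
\[
\rho\,\E(\nu,W\nu)+\rho\,\E(\mathbf 1_Ah,ch-\nu)\le e_0(\rho)-e_k(\rho)+Cz^{-1/8}.
\]
On $A$ we have $ch-\nu=\psi$ and $h\ge\psi$. Adding the inequalities for the two sublattices proves the lemma. $\Box$

\medskip
Lemma 3 says nothing about walls that run through regions where $\nu$ is tiny. Such regions are controlled by a local form of Eq.~\ref{gap}.

\medskip\noindent{\bf Lemma 4.} {\em There is $b_0\in(0,1/4]$, depending only on $\rho$, such that the fraction $(1,W1)$ of wall bonds satisfies $\E(1,W1)\le C\Gamma^{b_0}$ for all large $d$.}

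\smallskip\noindent{\em Proof.} For a set $A$ write $v(A)=(\mathbf 1_A,1)$ and $\partial(A)=(\mathbf 1_A,P\mathbf 1_{A^c})$. We first show, for fixed $A$ and $\sigma$, that
\begin{equation}\label{local}
\E\max_uG_A(u)\le e_0(\rho)-\kappa\,v(A)+C\sqrt{v(A)\partial(A)}.
\end{equation}
Let $A$ have $n$ sites and $n'=Nz\,\partial(A)\le zn$ boundary bonds. For spins $u$ on $A$, let $I(u)$ be the sum of $J_{xy}u_xu_y$ over the bonds inside $A$. Let $\Theta(u)$ be the maximum, over the outside spins, of the corresponding sum over all other bonds, with the means on the boundary bonds set to zero. Restoring those means changes this maximum by at most $rn'\le\rho\sqrt{nn'}$.

Condition on the couplings not touching $A$. Then $\Theta(u)$ is $\sqrt{n'}$-Lipschitz in the boundary Gaussians. Its conditional mean $\bar\Theta$ does not depend on $u$, because $u$ can be absorbed into their signs. A union bound over the $2^n$ values of $u$ gives
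\[
\E\max_u|\Theta(u)-\bar\Theta|\le C\sqrt{nn'}.
\]
Up to errors of this order, two things follow. The mean maximum of $-H$ is $\E\max I+\E\bar\Theta$, and the ground state restricted to $A$ attains $\max I$ on average.

Apply the second statement to the periodic models with uniform bias $\rho'=0$ and $\rho'=\rho$. By symmetry each bond contributes $2e_0(\rho')/\sqrt z$ on average, and $A$ contains $(zn-n')/2$ bonds. Hence
\[
\E\max I=n\sqrt z\,e_0(\rho')+O(\sqrt{nn'}).
\]
Removing the bias from the bonds touching $A$ leaves $\Theta$ unchanged. By the first statement, it therefore lowers the mean maximum by $n\sqrt z\,(e_0(\rho)-e_0(0))+O(\sqrt{nn'})$. Together with Eq.~\ref{gap}, this proves Eq.~\ref{local}.

Now take $A=A_\ell=\{x:\nu_x\le\ell\}$ with $\ell\le\ell_0=\kappa/(2\rho)$, and abbreviate $v_\ell=\E v(A_\ell)$. Since $(\mathbf 1_A\nu,P\nu)\le\ell\,v(A)$, Eqs.~\ref{union}, \ref{trial} and \ref{local} give
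\[
\frac\kappa2\,v_\ell\le C\,\E\sqrt{v(A_\ell)\partial(A_\ell)}+C\Gamma .
\]
Thus $v_\ell\le C_1(\E\partial(A_\ell)+\Gamma)$ for a constant $C_1\ge1$.

Next, $P\mathbf 1_{A_\ell^c}\le P\nu/\ell\le(\nu+\psi)/(c\ell)$. Put $\vartheta=c/(2C_1)$. Use this bound on $A_{\vartheta\ell}$, and the bound $1$ on the rest of $A_\ell$. With Lemma 3 this gives
\[
\E\partial(A_\ell)\le\frac\vartheta c\,v_\ell+v_\ell-v_{\vartheta\ell}+\frac{C\sqrt\Gamma}{\ell},
\]
and consequently
\[
v_{\vartheta\ell}\le\Big(1-\frac1{2C_1}\Big)v_\ell+\frac{C\sqrt\Gamma}{\ell}.
\]
We may assume $\Gamma^{1/4}<\ell_0$, since otherwise the lemma is trivial. Iterate from $\ell_0$ until $\ell$ first falls below $\Gamma^{1/4}$. The error terms sum to at most $C\Gamma^{1/4}$, so at that point $v_\ell\le C\Gamma^{b_0}$ for some $b_0\in(0,1/4]$.

A wall bond either touches $A_\ell$ or has $\nu_x\nu_y>\ell^2$. Hence $(1,W1)\le2v(A_\ell)+(\nu,W\nu)/\ell^2$, and Lemma 3 completes the proof. $\Box$

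\medskip\noindent{\em Proof of (b) and (c).} The entries of $P-2W$ have the same absolute values as those of $P$, and $0\le\nu\le1$. Telescoping the difference of the $K$-th powers gives
\[
(\mu,P_k^K\mu)=(\nu,(P-2W)^K\nu)\ge(\nu,P^K\nu)-2K(1,W1).
\]
For even $K$ we have $(\nu,P^K\nu)=\|P^{K/2}\nu\|^2\ge(\nu,1)^2$. For odd $K$, the inequality $\nu\ge cP\nu-\psi$ gives $(\nu,P^K\nu)\ge c(\nu,1)^2-\|\psi\|$.

By Eq.~\ref{pin},
\[
e_k(\rho)\le e_0(0)+\frac\rho2\E(S,P_kS)\le e_0(0)+\frac\rho2\big(\E(\nu,1)+z^{-1/4}\big).
\]
So Eq.~\ref{gap} implies $\E(\nu,1)\ge2\kappa/\rho-C\Gamma$. Combining these bounds with Lemmas 3 and 4, we obtain for every $K\ge1$
\begin{equation}\label{main}
\E(\mu,P_k^K\mu)\ge q_0-CK\Gamma^{b_0},\qquad q_0=4c\kappa^2/\rho^2 .
\end{equation}
Set $b=b_0/32$.

For (b), take $k=0$, so that $\Gamma=z^{-1/8}$. By Eqs.~\ref{pin} and \ref{main}, $\E(S,P^KS)\ge q_0-o(1)$ uniformly in $K\le d^{\,b}$. The left side is the correlation between the two ends of a $K$-step random walk. With probability $1-O(K^2/d)$ the walk uses $K$ different directions. Its displacement is then equivalent to $x_K$ under a symmetry of the lattice. This proves (b) with $q=q_0/2$.

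For (c), take $k=n$. The matrix $P_n$ is an average of $d$ one-dimensional operators of norm at most $1$. An antiperiodic one has eigenvalues $\cos((2j+1)\pi/L)$, and hence norm $\cos(\pi/L)$ because $L$ is even. Thus $\|P_n\|_{\rm op}\le1-\alpha/L^2$.

Choosing $K$ of order $L^2/\alpha$ makes the left side of Eq.~\ref{main} at most $q_0/2$. This forces $\Gamma\ge q_1L^{-2/b_0}$, with $q_1>0$ depending only on $\rho$ and $\alpha$. For $L\le d^{\,b}$ we have $L^{-2/b_0}\ge d^{-1/16}\gg z^{-1/8}$. For large $d$ it follows that
\[
e_0(\rho)-e_n(\rho)\ge\frac{q_1}2L^{-1/(16b)} .
\]
By Eq.~\ref{dw}, the sum of $J_0(L;k)$ over $k<n$ is $N\sqrt z\,(e_0-e_n)$. Dividing by $n\le d$ proves (c). $\Box$

\medskip\noindent{\em Proof of (a).} Allow arbitrary bond means of absolute value at most $r$. Draw independent fair signs $\sigma_x$, and put $\tilde J_{xy}=\sigma_x\sigma_yJ_{xy}$. The ground state for $\tilde J$ is $\pm\sigma S$, so $\sigma_xS_x\sigma_yS_y$ is a function of $\tilde J$. Cauchy--Schwarz gives Nishimori's inequality \cite{ni},
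\[
(\E S_xS_y)^2\le\E\big[\E(\sigma_x\sigma_y\mid\tilde J)^2\big].
\]
Each $\tilde J_{xy}$ is an observation of $\sigma_x\sigma_y$ through a symmetric Gaussian channel. The information-percolation theorem \cite{ab,pw} bounds the right side by the probability that $x$ and $y$ are connected in independent bond percolation. There a bond of mean $j$ is open with probability $\E\tanh^2(j(j+g))\le r^2(1+r^2)$.

For large $d$ we have $zr^2(1+r^2)\le\rho_1^2$. At most $z^{i-1}$ paths of length $i$ join $x$ to $y$. The connection probability is therefore at most $z^{-1}\sum_{i\ge|x-y|}\rho_1^{2i}$, which proves the first bound.

The derivative of $\E\max(-H)$ with respect to the mean of the bond $xy$ is $\E S_xS_y$. Moving the means on the $L^{d-1}$ bonds of one plane from $r$ to $-r$ proves the second bound. $\Box$

\medskip
In the numerical work \cite{si} the absence of a third kind of flow was inferred from a collapse of trajectories. Here it takes the form of a dichotomy: every fixed $\rho\ne1$ falls under (a) or under (b) and (c). No interval of $\rho$ remains in which neighboring spins are ferromagnetically correlated while the order breaks up into antiphase domains of bounded size. The asymptotic formula $1/\sqrt{2d}$ gives $0.50$ for $d=2$ and $0.41$ for $d=3$. These lie well below the estimates of \cite{si}, so corrections in low dimension are large.

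In conclusion, the zero-temperature ferromagnetic threshold of the hypercubic model is $(1+o(1))/\sqrt{2d}$ when order is measured on scales up to a power of $d$. This falls short of the full phase diagram in three ways. The theorem gives no ordering statement for $d=2$ or $3$. It does not decide whether the nonmagnetic side is a spin glass at positive temperature, or whether the ferromagnet is itself glassy. Finally, it does not prove order at infinite distance for fixed $d$. A single flat wall occupies a fraction $1/(dL)$ of the bonds, which is below the resolution of Lemma 4. For the same reason (c) concerns an average over transverse boundary conditions, and not the free ones used in \cite{si}. Excluding individual flat walls is the natural next step.

\end{document}
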